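\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\bk{{\boldsymbol{\kappa}}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\CN{{\mathcal N}}
\def\CL{{\mathcal L}}
\def\sw{{\mathsf w}}
\def\sB{{\mathsf B}}
\def\d{\mathrm{d}}
\def\ii{\mathrm{i}}
\def\ve{\varepsilon}

\begin{document}

\title[Optimal $L^p$ Bernstein inequalities on the simplex]
{$L^p$ Bernstein inequalities on the simplex with optimal dependence on all parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the sharp $L^2$ Bernstein inequality for the Jacobi weight on the simplex to every
$p\ge2$. The best $L^p$ constant is determined up to an absolute factor, simultaneously in the
degree, the dimension, the exponent and the parameters of the weight. For the full gradient the
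threshold $p=2$ cannot be lowered, whereas the directional inequalities of Ge and Xu hold with the
same uniformity in the dimension and the weight for all $p>0$. Their inequalities for doubling
weights are extended to all $p>0$ and to every convex body.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the constants in the $L^p$ Bernstein inequalities on the simplex
$$
\triangle^d=\{x\in\RR^d: x_1\ge0,\ldots,x_{d+1}\ge0\},\qquad x_{d+1}:=1-x_1-\cdots-x_d .
$$
For $\bk=(\kappa_1,\ldots,\kappa_{d+1})$ with $\kappa_i>-1$, put $|\bk|=\sum_i\kappa_i$. Let
$\mu_\bk$ be the probability measure on $\triangle^d$ with density proportional to the Jacobi weight
$\prod_{i=1}^{d+1}x_i^{\kappa_i}$, and let $\|\cdot\|_{\bk,p}$ be the (quasi-)norm of $L^p(\mu_\bk)$.
We write $\Pi_n^d$ for the polynomials of degree at most $n$ with complex coefficients. With
$\partial_{i,j}=\partial_i-\partial_j$ for $i,j\le d$ and $\partial_{i,d+1}=\partial_i$, set
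$$
|\nabla_\triangle f|^2=\sum_{1\le i<j\le d+1}x_ix_j|\partial_{i,j}f|^2,
\qquad \phi_{i,j}(x)=\sqrt{\frac{x_ix_j}{x_i+x_j}} .
$$
Ge and Xu \cite{GX} proved two kinds of inequalities for $f\in\Pi_n^d$. One is the sharp bound
\begin{equation}\label{eq:GX2}
\|\nabla_\triangle f\|_{\bk,2}^2\le n(n+|\bk|+d)\|f\|_{\bk,2}^2,
\end{equation}
which comes from the orthogonal expansion. The other is
\begin{equation}\label{eq:GXp}
\|\phi_{i,j}^r\partial_{i,j}^rf\|_{L^p(\sw)}\le c\,n^r\|f\|_{L^p(\sw)},\qquad 1\le p\le\infty,
\end{equation}
for doubling weights $\sw$, where $c$ depends in an unspecified way on $\sw$, $d$ and $p$.
Related results have since been found on the ball and on other special domains \cite{Be,BeX,X},
the sharp inequalities again being in $L^2$.

It is natural to ask what becomes of the constant in \eqref{eq:GX2} when $p\ne2$. We show that
the right quantity is
\begin{equation}\label{eq:Lambda}
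\Lambda:=\sqrt{n\Big(n+\frac{|\bk|+d+1}{p}\Big)} .
\end{equation}
For all $d\ge1$, all $\kappa_i>-1$, $n\ge3$ and $2\le p\le\infty$, we prove
\begin{equation}\label{eq:twosided}
\frac{\Lambda}{22}\le B_{n,p}(\bk):=\sup_{0\ne f\in\Pi_n^d}
\frac{\|\nabla_\triangle f\|_{\bk,p}}{\|f\|_{\bk,p}}\le4\Lambda .
\end{equation}
We also prove an inequality for $p\ge 2$ that is exactly \eqref{eq:GX2} when $p=2$. For $p<2$,
no bound $B_{n,p}(\bk)\le c_p\Lambda$ holds, even for the Lebesgue measure. Nevertheless,
for the Jacobi weight, \eqref{eq:GXp} holds for all $0<p\le\infty$ with $(c_p\Lambda)^r$ in place
of $c\,n^r$, where $c_p$ depends on $p$ alone.

The closest earlier results are for the Gaussian measure. Eskenazis and Ivanisvili \cite{EI} asked
whether $\|\nabla f\|_p\le c_p\sqrt n\|f\|_p$ holds there in every dimension. Kosov \cite{Ko} proved
it for even $p$, and Chen, Chewi, Lu and Zhang \cite{CCLZ} for all $p\ge2$. Heilman and
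Ivanisvili \cite{HI} report on two further notes, which we know only through their paper. One
contains a covariance proof for $p\ge2$, and the other shows that the companion bound for the
Ornstein--Uhlenbeck operator fails for $1<p<2$. If every $2\kappa_i$ is an integer, then $\mu_\bk$ can
be built from sums of squares of Gaussian variables, and the upper bound in \eqref{eq:twosided} can be
deduced from \cite{CCLZ}. For other parameters this construction is unavailable. As in
\cite{CCLZ}, we compare moments in the complex domain and then use Cauchy's formula. The comparison
there rests on Gaussian rotations and a moment recursion in the Fock space. Ours is a log-convexity
theorem for gamma variables of arbitrary shape.

A second question is whether \eqref{eq:GXp} is special to the simplex. Polynomial inequalities for
doubling weights go back to \cite{MT} in one variable and to \cite{Dai} in several. Tangential $L^p$
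Bernstein inequalities are known under smoothness assumptions on the boundary \cite{DKP,DP1}. Using
the fast decreasing polynomials of Dai and Prymak \cite{DP2}, we prove a stronger form of
\eqref{eq:GXp} on every convex body and for every $p>0$.

Section 2 treats the Jacobi weight for $p\ge2$, Section 3 treats $p<2$, and Section 4 is devoted to
doubling weights. The numbers $n$ and $r$ are always positive integers, and we abbreviate
$a_i=\kappa_i+1$ and $A=\sum_ia_i=|\bk|+d+1$.

\section{Sharp $L^p$ Bernstein inequalities for the Jacobi weight}

\subsection{Main inequalities}
For $\xi\in\CC^d$ let $\partial_\xi=\sum_{i=1}^d\xi_i\partial_i$ and
$\xi_{d+1}=-\xi_1-\cdots-\xi_d$. In the interior of $\triangle^d$ define
$$
|\nabla_\triangle^rf(x)|=\max\Big\{|\partial_\xi^rf(x)|:\ \xi\in\CC^d,\
\sum_{i=1}^{d+1}\frac{|\xi_i|^2}{x_i}\le1\Big\}.
$$
For $r=1$ this agrees with $|\nabla_\triangle f|$, by duality and the variance identity
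\begin{equation}\label{eq:var}
\min_{\lambda\in\CC}\sum_{i=1}^{d+1}x_i|b_i-\lambda|^2
=\sum_{i=1}^{d+1}x_i|b_i|^2-\Big|\sum_{i=1}^{d+1}x_ib_i\Big|^2=\sum_{i<j}x_ix_j|b_i-b_j|^2 .
\end{equation}
Since $\phi_{i,j}^2(x_i^{-1}+x_j^{-1})=1$, we have
\begin{equation}\label{eq:phi}
\phi_{i,j}^r|\partial_{i,j}^rf|\le|\nabla_\triangle^rf| .
\end{equation}
Thus one quantity controls the left-hand sides of both \eqref{eq:GX2} and \eqref{eq:GXp}.

\begin{thm}\label{thm:main}
Let $d\ge1$, $\kappa_i>-1$ and $f\in\Pi_n^d$. For $2\le p<\infty$,
\begin{equation}\label{eq:exact}
\int_{\triangle^d}|f|^{p-2}|\nabla_\triangle f|^2\,\d\mu_\bk
\le n\Big(n+\frac{2(|\bk|+d)}p\Big)\int_{\triangle^d}|f|^p\,\d\mu_\bk .
\end{equation}
For $2\le p\le\infty$ and $r\ge1$,
\begin{equation}\label{eq:main}
\|\nabla_\triangle^rf\|_{\bk,p}\le e\sqrt r\,\big(\sqrt2\,\Lambda\big)^r\|f\|_{\bk,p}.
\end{equation}
\end{thm}

\begin{thm}\label{thm:lower}
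If $d\ge1$, $\kappa_i>-1$, $n\ge3$ and $2\le p\le\infty$, then $B_{n,p}(\bk)\ge\Lambda/22$.
\end{thm}

As $e\sqrt2<4$, the two theorems give \eqref{eq:twosided}.

For $p=2$, \eqref{eq:exact} is \eqref{eq:GX2}. For every $n$ and $p$, the coefficient $2/p$ in
\eqref{eq:exact} is best possible. To see this, take $d=2$, $a_i=A/3$ and $f=\ell^n$, where
$\ell=x_1+\omega x_2+\omega^2x_3$ and $\omega=e^{2\pi\ii/3}$. Then
$|\nabla_\triangle\ell|^2=1-|\ell|^2$. As $A\to\infty$, the variable $\sqrt A\,\ell$ converges with
all moments to a standard complex Gaussian. The quotient of the two integrals in \eqref{eq:exact}
is therefore asymptotic to $n^2A\,\Gamma(\frac{pn}2)/\Gamma(\frac{pn}2+1)=2nA/p$.

On the other hand, the constant of \eqref{eq:GX2} is not valid for the norm inequality for any
$p>2$. Indeed, if $d=n=1$, $f=x_1-\frac12$ and $a_1=a_2\to0$, then
$\|\nabla_\triangle f\|_{\bk,p}/\|f\|_{\bk,p}$ is of order $A^{1/p}$, while
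$\sqrt{n(n+|\bk|+d)}=A^{1/2}$.

\subsection{A moment inequality for gamma variables}
Let $G_1,\ldots,G_m$ be independent, where $G_i$ has density $u^{a_i-1}e^{-u}/\Gamma(a_i)$ on
$(0,\infty)$ and $a_i>0$. Let $\zeta_1,\ldots,\zeta_m$ be independent of these and of each other,
with density $\pi^{-1}e^{-|\zeta|^2}$ on $\CC$. For $t\ge0$ define
$$
Z_t=\big(G_i+\sqrt{tG_i}\,\zeta_i\big)_{i=1}^m\in\CC^m .
$$
For $m=1$, the law of $Z_t$ is a planar orthogonality measure for the Laguerre polynomials, known
from random matrix theory \cite{Ak,Os}. In this subsection $\partial_i$ and $\bar\partial_i$ are the
Wirtinger derivatives. We use the holomorphic Laguerre operator and its conjugate,
$$
\CN=\sum_{i=1}^m\big((z_i-a_i)\partial_i-z_i\partial_i^2\big),\qquad
\overline\CN=\sum_{i=1}^m\big((\bar z_i-a_i)\bar\partial_i-\bar z_i\bar\partial_i^2\big).
$$
A smooth function on $\CC^m$ is called \emph{tempered} if it and all its derivatives have at most
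polynomial growth.

\begin{lem}\label{lem:flow}
If $U$ is tempered, then for $t\ge0$,
\begin{gather}
\frac{\d}{\d t}\EE\,U(Z_t)=\EE\sum_{i=1}^mG_i\,\partial_i\bar\partial_iU(Z_t),\label{eq:heat}\\
(1+t)\frac{\d}{\d t}\EE\,U(Z_t)=\EE\,\CN U(Z_t)=\EE\,\overline\CN U(Z_t).\label{eq:flow}
\end{gather}
\end{lem}

\begin{proof}
For $V$ tempered on $\CC$, $w\in\CC$ and $\tau\ge0$, Gaussian integration by parts gives
\begin{align*}
\frac{\d}{\d\tau}\EE\,V(w+\sqrt\tau\zeta)&=\EE\,\partial\bar\partial V(w+\sqrt\tau\zeta),\\
\EE\big[\sqrt\tau\zeta\,V(w+\sqrt\tau\zeta)\big]&=\tau\,\EE\,\bar\partial V(w+\sqrt\tau\zeta).
\end{align*}
The first formula proves \eqref{eq:heat}. For \eqref{eq:flow}, we fix all coordinates but one and
drop the index. Below, $V$ and its derivatives are evaluated at $Z=Z_t$. The second formula gives
\begin{equation}\label{eq:ibp1}
\EE[(Z-G)V]=t\,\EE[G\,\bar\partial V].
\end{equation}
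The function $h(u)=\EE\,V(u+\sqrt{tu}\,\zeta)$ is $C^1$ on $[0,\infty)$, and integration by parts
gives $\EE[(G-a)h(G)]=\EE[Gh'(G)]$ for every $a>0$. That is,
\begin{equation}\label{eq:ibp2}
\EE[(G-a)V]=\EE\big[G(\partial+\bar\partial+t\partial\bar\partial)V\big].
\end{equation}
Also, \eqref{eq:ibp1} applied to $\partial V$ reads
$\EE[Z\partial V]=\EE[G(\partial+t\partial\bar\partial)V]$. Subtracting this from the sum of
\eqref{eq:ibp1} and \eqref{eq:ibp2}, we obtain
$$
\EE\big[(Z-a)V-Z\partial V\big]=(1+t)\,\EE[G\,\bar\partial V].
$$
Take $V=\partial_iU$ in the $i$-th coordinate and sum over $i$. This gives the first equality in
\eqref{eq:flow}. The second follows by applying the first to $\overline U$ and conjugating.
\end{proof}

The next lemma is the reason for the assumption $p\ge2$.

\begin{lem}\label{lem:point}
Let $F$ be a holomorphic polynomial on $\CC^m$, $\ve>0$, $q\ge1$ and $U=(\ve+|F|^2)^q$. Then
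$|\CN U|^2\le U\cdot\overline\CN\CN U$ on $\CC^m$.
\end{lem}

\begin{proof}
Fix $z_0$ and let $w_0=F(z_0)$. We have
$$
(\ve+|w_0|^2)(\ve+|F|^2)=|\ve+\bar w_0F|^2+\ve|F-w_0|^2 .
$$
Since $\ve+\bar w_0F$ is positive at $z_0$, the functions
$$
h=\Big(\frac{\ve+\bar w_0F}{\sqrt{\ve+|w_0|^2}}\Big)^q,\qquad
g=\frac{\sqrt\ve\,(F-w_0)}{\ve+\bar w_0F}
$$
are holomorphic near $z_0$, and $g(z_0)=0$. Hence
$$
U=|h|^2(1+|g|^2)^q=|h|^2+q|hg|^2+\frac{q(q-1)}2|hg^2|^2+R,
$$
where $R$ is smooth and vanishes to order six at $z_0$. For holomorphic $H$ we have
$\CN|H|^2=\overline H\,\CN H$ and $\overline\CN\CN|H|^2=|\CN H|^2$. The operator $\overline\CN\CN$
has order four. Therefore, at $z_0$, we have $U=|h|^2$, $\CN U=\bar h\,\CN h$ and
\[
\overline\CN\CN U=|\CN h|^2+q|\CN(hg)|^2+\frac{q(q-1)}2|\CN(hg^2)|^2\ge|\CN h|^2. \qedhere
\]
\end{proof}

For $u\in(0,\infty)^m$ define
$$
D_rF(u)=\max\Big\{|\partial_\eta^rF(u)|:\ \eta\in\CC^m,\ \sum_{i=1}^m\frac{|\eta_i|^2}{u_i}\le1\Big\},
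$$
so that $(D_1F)^2=\sum_iu_i|\partial_iF|^2$. We write $\|F\|_p=(\EE|F(G)|^p)^{1/p}$.

\begin{prop}\label{prop:gamma}
Let $a_i>0$, $2\le p<\infty$ and $F\in\Pi_n^m$. Then
\begin{gather}
\EE|F(Z_t)|^p\le(1+t)^{pn/2}\|F\|_p^p,\qquad t\ge0,\label{eq:moment}\\
\EE\big[|F(G)|^{p-2}D_1F(G)^2\big]\le\frac{2n}p\|F\|_p^p,\label{eq:gexact}\\
\|D_rF\|_p\le e\sqrt r\Big(\frac{2n}p\Big)^{r/2}\|F\|_p .\label{eq:gmain}
\end{gather}
\end{prop}

\begin{proof}
Assume $F\ne0$. Let $q=p/2$ and let $U$ be as in Lemma \ref{lem:point}. Both $U$ and $\CN U$ are
tempered. For $s\ge0$ put $M(s)=\EE\,U(Z_t)$, where $t=e^s-1$. By \eqref{eq:flow},
$$
M'(s)=\EE\,\CN U(Z_t),\qquad M''(s)=\EE\,\overline\CN\CN U(Z_t).
$$
Lemma \ref{lem:point} and the Cauchy--Schwarz inequality give $(M')^2\le MM''$, so $\log M$ is
convex. Since $F$ has degree at most $n$, we have $M(s)=O(e^{qns})$ as $s\to\infty$. Thus
$\log M(s)-qns$ is convex and bounded above on $[0,\infty)$, and hence nonincreasing. It follows that
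$$
M(s)\le e^{qns}M(0)\qquad\hbox{and}\qquad M'(0)\le qn\,M(0).
$$
As $\ve\to0$, the first inequality gives \eqref{eq:moment}. The second gives \eqref{eq:gexact} by
\eqref{eq:heat} and Fatou's lemma, because at every point where $F\ne0$,
$$
\partial_i\bar\partial_iU=q(\ve+|F|^2)^{q-2}(\ve+q|F|^2)|\partial_iF|^2\longrightarrow
q^2|F|^{p-2}|\partial_iF|^2 .
$$

To prove \eqref{eq:gmain}, fix $u$ and let $H(\zeta)=F\big((u_i+\sqrt{tu_i}\,\zeta_i)_i\big)$. Let
$H_r$ be its homogeneous part of degree $r$. The maximum of $|H_r|$ on the unit sphere of $\CC^m$
is $t^{r/2}D_rF(u)/r!$; let it be attained at $v$. By the formula
$H_r(\zeta)=\frac1{2\pi}\int_0^{2\pi}H(e^{\ii\theta}\zeta)e^{-\ii r\theta}\d\theta$ and rotation
invariance, $\EE|H_r(\zeta)|^p\le\EE|H(\zeta)|^p$. Write $\zeta=\omega v+\zeta'$ with
$\zeta'\perp v$. Then $\omega$ is a standard complex Gaussian independent of $\zeta'$. By the mean
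value property, the average of $H_r(\zeta)$ over $\zeta'$ is $\omega^rH_r(v)$. Jensen's inequality
now gives
$$
\Gamma\Big(1+\frac{rp}2\Big)\Big(\frac{t^{r/2}}{r!}D_rF(u)\Big)^p
=\EE|\omega^rH_r(v)|^p\le\EE|H(\zeta)|^p .
$$
We put $u=G$, integrate, and use \eqref{eq:moment} with $t=r/n$. Since $(1+r/n)^n\le e^r$ and
$\Gamma(1+y)\ge(y/e)^y$, we get
$$
\|D_rF\|_p\le r!\Big(\frac{en}r\Big)^{r/2}\Big(\frac{2e}{rp}\Big)^{r/2}\|F\|_p .
$$
Finally, $r!\,(e/r)^r\le e\sqrt r$.
\end{proof}

Substituting $u_i=a+\sqrt a\,y_i$ in \eqref{eq:gmain} and letting $a_i=a\to\infty$ gives the Gaussian
inequality with constant $e\sqrt{2n/p}$. In \cite[Theorem 1.2]{CCLZ} this constant is obtained
for even $p$ and for even or odd polynomials, and twice this constant in general.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:transfer}
Take $m=d+1$ and $a_i=\kappa_i+1$. Write $u\in(0,\infty)^{d+1}$ as $u=s\,(x_1,\ldots,x_{d+1})$ with
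$s=\sum_iu_i$ and $x\in\triangle^d$. When $u=G$, the variables $s$ and $x$ are independent, $x$ has
law $\mu_\bk$, and $s$ has the gamma law with parameter $A$. Let $F(u)=s^nf(x)$, which is a homogeneous
polynomial of degree $n$.

If $\eta=(\xi_1,\ldots,\xi_{d+1})$ has zero sum, then
$\partial_\eta^rF(u)=s^{n-r}\partial_\xi^rf(x)$. Multiplying $\eta$ by $\sqrt s$, we see that
\begin{equation}\label{eq:lift}
s^{n-r/2}|\nabla_\triangle^rf(x)|\le D_rF(u).
\end{equation}
Moreover, Euler's identity $\sum_iu_i\partial_iF=nF$ and \eqref{eq:var} give
$$
D_1F(u)^2=s^{2n-1}\big(|\nabla_\triangle f(x)|^2+n^2|f(x)|^2\big).
$$
Since $\EE s^{pn}=(A+pn-1)\EE s^{pn-1}$, inequality \eqref{eq:gexact} becomes
$$
\int_{\triangle^d}|f|^{p-2}\big(|\nabla_\triangle f|^2+n^2|f|^2\big)\d\mu_\bk
\le\frac{2n}p(A+pn-1)\int_{\triangle^d}|f|^p\,\d\mu_\bk,
$$
which is \eqref{eq:exact}.

In \eqref{eq:main} we may assume $r\le n$. From $\Gamma'(y)/\Gamma(y)\le\log y$ we obtain, for all
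$0<p<\infty$,
\begin{equation}\label{eq:radial}
\frac{\EE s^{pn}}{\EE s^{p(n-r/2)}}=\frac{\Gamma(A+pn)}{\Gamma(A+pn-pr/2)}\le(A+pn)^{pr/2}
=\Big(\frac{p\Lambda^2}n\Big)^{pr/2}.
\end{equation}
For $p<\infty$, \eqref{eq:main} follows from \eqref{eq:gmain}, \eqref{eq:lift} and
\eqref{eq:radial}. The case $p=\infty$ follows by letting $p\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}
We use polynomials $f=g(x_1)$ and write $x$ for $x_1$. Then
$|\nabla_\triangle f|^2=x(1-x)|g'(x)|^2$, and $x$ has density proportional to $x^{a-1}(1-x)^{b-1}$,
where $a=a_1$ and $b=A-a_1$. For $p=\infty$, the Chebyshev polynomial $T_n(2x-1)$ gives
$B_{n,\infty}(\bk)\ge n=\Lambda$. For $p<\infty$, H\"older's inequality gives
$$
B_{n,p}(\bk)^2\ge Q(g):=\frac{\EE\big[x(1-x)|g|^{p-2}|g'|^2\big]}{\EE|g|^p}.
$$
Let $k=\lfloor n/3\rfloor$, so that $k\ge n/5$.

Suppose first that $A>pk$. Then $\Lambda^2\le6nA/p$. Let $\ell=x-a/A$. Integration by parts gives
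$\EE[x(1-x)h']=A\,\EE[\ell h]$ for $h\in C^1[0,1]$. With $h=|\ell|^{pn-2}\ell$ this yields
$$
Q(\ell^n)=\frac{n^2A}{pn-1}\ge\frac{\Lambda^2}6 .
$$

Suppose now that $A\le pk$. Then $\Lambda^2\le4n^2/3$. Let $g=(x(1-x)(x-z))^k$ with $z=(1+\ii)/2$.
On $(0,1)$ we have
$$
\operatorname{Im}\frac{g'}g=\frac k{2|x-z|^2}\ge k,\qquad \big|(\log|x-z|)'\big|\le1 .
$$
Hence $Q(g)\ge k^2\,\widetilde\EE[x(1-x)]$, where $\widetilde\EE$ refers to the probability density
$\varrho$ proportional to $x^{a+pk-1}(1-x)^{b+pk-1}|x-z|^{pk}$. From
$\int_0^1((1-x)\varrho)'\d x=0$ we get
$$
(a+pk-1)\,\widetilde\EE\,\frac{1-x}x\le(b+pk)+pk\le3pk .
$$
As $a+pk-1\ge pk/2$, this gives $\widetilde\EE\,x^{-1}\le7$. In the same way
$\widetilde\EE\,(1-x)^{-1}\le7$. Adding these and using Jensen's inequality, we find
$\widetilde\EE[x(1-x)]\ge1/14$. Therefore $Q(g)\ge n^2/350\ge\Lambda^2/22^2$. \qed

\section{Bernstein inequalities for $0<p<2$}

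\subsection{Main inequalities}
In this section $c$ and $c_p$ denote positive constants that depend on $p$ only. Below $p=2$, the
directional derivatives and the full gradient behave differently.

\begin{thm}\label{thm:dir}
Let $0<p\le\infty$. For all $d\ge1$, $\kappa_i>-1$, $r\ge1$ and $f\in\Pi_n^d$,
$$
\|\phi_{i,j}^r\partial_{i,j}^rf\|_{\bk,p}\le(c_p\Lambda)^r\|f\|_{\bk,p},\qquad1\le i<j\le d+1 .
$$
For $p\ge2$ one can take $c_p=4$.
\end{thm}

\begin{thm}\label{thm:fail}
Let $0<p<2$ and $n\ge4$. For the Lebesgue measure on $\triangle^d$,
$$
\liminf_{d\to\infty}\frac{B_{n,p}(\mathbf 0)}{\Lambda}\ge c_p\log n .
$$
\end{thm}

Thus $B_{n,p}(\bk)/\Lambda$ is bounded uniformly in $n$, $d$ and $\bk$ if and only if $p\ge2$. This
threshold matches the Gaussian one reported in \cite{HI}. We do not determine the exact order of
$B_{n,p}(\bk)$ for $p<2$ when $d$ is unbounded.

\subsection{A uniform inequality for the Laguerre weight}
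The point of the next lemma is that its constant does not depend on $a$. The proof uses the
classical device of multiplying by a localized polynomial. Here we modify the weight at the same
time.

\begin{lem}\label{lem:lag}
For $0<p<2$, $a>0$ and $g\in\Pi_n^1$,
$$
\int_0^\infty|\sqrt u\,g'(u)|^pu^{a-1}e^{-u}\d u\le c\,n^{p/2}\int_0^\infty|g(u)|^pu^{a-1}e^{-u}\d u .
$$
\end{lem}

\begin{proof}
With $P(y)=g(y^2)$ and $\beta=2a-1>-1$, the claim is
\begin{equation}\label{eq:herm}
\int_0^\infty|P'|^py^\beta e^{-y^2}\d y\le c\,n^{p/2}\int_0^\infty|P|^py^\beta e^{-y^2}\d y .
\end{equation}

\emph{Step 1.} Let $v$ be a positive multiple of $y^\gamma e^{-\lambda y^2}$, where $\gamma\ge0$ and
$\lambda>0$. Let $Q\ne0$ be an even polynomial of degree at most $2m$, $m\ge 1$, and let $\|\cdot\|$ be
the supremum norm on $[0,\infty)$. We claim that
\begin{equation}\label{eq:sup}
\|vQ'\|\le8\sqrt{\lambda m}\,\|vQ\|,\qquad
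\|vQ\|^p\le c\sqrt{\lambda m}\int_0^\infty|vQ|^p\d y .
\end{equation}
By scaling we may take $\lambda=1$. Apply \eqref{eq:gmain} in one variable with $r=1$, exponent
$q\ge2$ and parameter $(q\gamma+1)/2$, and substitute $u=qy^2$. This gives
$\|vQ'\|_{L^q(0,\infty)}\le2e\sqrt{2m}\,\|vQ\|_{L^q(0,\infty)}$. Letting $q\to\infty$ proves the first
inequality.

For the second, let $|vQ|$ attain its maximum at $y_1$. Put $h=1/(32\sqrt m)$, and let
$y_*=\sqrt{\gamma/2}$ be the maximum point of $v$. If $y_1\ge y_*+h$, let $I=[y_1-h,y_1]$; then $v$
decreases on $I$. Otherwise let $I=[y_1,y_1+h]$; then $(\log v)'\ge-4(y-y_*)_+\ge-8h$ on $I$. In both
cases $v\ge v(y_1)/2$ on $I$. The first inequality then gives $|Q-Q(y_1)|\le|Q(y_1)|/2$ on $I$.
So $|vQ|\ge\|vQ\|/4$ on $I$, and \eqref{eq:sup} follows.

\emph{Step 2.} For each $y_0>0$ we construct an even polynomial $S$ of degree at most $2n$ with
\begin{equation}\label{eq:S}
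S(y_0)=1,\qquad|S(y)|\le\frac{c\,e^{5(y-y_0)^2}}{1+\sqrt n\,|y-y_0|},\quad y\ge0 .
\end{equation}
Write $J=[(y_0-\sqrt n)_+,y_0+\sqrt n]$ as $[\sigma-\tau,\sigma+\tau]$. Then $\sigma\ge\tau$ and
$\sqrt n/2\le\tau\le\sqrt n$. Parametrize $J$ by $y=|\sigma-\tau e^{\ii\theta}|$, $0\le\theta\le\pi$,
so that
$$
\cos\theta=X(y):=\frac{\sigma^2+\tau^2-y^2}{2\sigma\tau}.
$$
Let $\theta_0$ correspond to $y_0$, and note that $|y-y_0|\le\sqrt n\,|\theta-\theta_0|$. The
Dirichlet kernel $K(\theta)=\frac12+\sum_{k=1}^n\cos k\theta\cos k\theta_0$ satisfies the standard
bounds $K(\theta_0)\ge c\,n$ and $|K(\theta)|\le c\,n/(1+n|\theta-\theta_0|)$. Hence
$S=K(\theta)/K(\theta_0)$, a polynomial of degree at most $n$ in $X(y)$, satisfies \eqref{eq:S} on $J$.

If $y\ge0$ lies outside $J$, then $t:=|y-y_0|/\sqrt n\ge1$ and $|y-\sigma|\le4t\tau$. So
$|X(y)|\le4t+8t^2+\frac12\le13t^2$, and Chebyshev's growth estimate gives
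$$
|S(y)|\le c\,(26t^2)^n\le c\,e^{4nt^2}=c\,e^{4(y-y_0)^2}.
$$
For these $y$ we also have $1+\sqrt n\,|y-y_0|\le e^{(y-y_0)^2}$. This proves \eqref{eq:S}.

\emph{Step 3.} Let $v_0(y)=(y/y_0)^{2y_0^2}e^{y_0^2-y^2}$. Then $v_0(y_0)=1$ and
$v_0(y)\le e^{-(y-y_0)^2}$, so $|v_0^5S|\le c/(1+\sqrt n\,|y-y_0|)$. In particular
$|S'(y_0)|\le c\sqrt n$ by \eqref{eq:sup}. Let $\beta\ge0$ and $k=\lceil3/p\rceil$. Apply both parts
of \eqref{eq:sup} to
$$
Q=PS^k,\qquad v=y^{\beta/p}e^{-y^2/p}\,v_0^{5k}.
$$
Here $\lambda=1/p+5k$ and $m=(k+1)n$ do not depend on $y_0$ or $\beta$. We obtain
\begin{equation}\label{eq:local}
\big(|P(y_0)|^p+n^{-p/2}|P'(y_0)|^p\big)y_0^\beta e^{-y_0^2}
\le c\sqrt n\int_0^\infty\frac{|P(y)|^py^\beta e^{-y^2}}{(1+\sqrt n\,|y-y_0|)^3}\d y .
\end{equation}
Integration in $y_0$ proves \eqref{eq:herm} for $\beta\ge0$.

\emph{Step 4.} Let $-1<\beta<0$, and put $\delta=\ve/\sqrt n$ with $0<\ve<1$. Let $R(y)=P'(y)/y$,
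which is an even polynomial, and let $M=\max_{[0,\delta]}|R|^p$. Inequality \eqref{eq:local} for $R$,
with $0$ in place of $\beta$, gives
$$
M\le c\,\ve M+c\sqrt n\int_\delta^\infty\frac{|R(y)|^pe^{-y^2}}{(1+\sqrt n\,y)^3}\d y .
$$
Fix $\ve$, depending only on $p$, so that $c\,\ve\le\frac12$. Then
$$
\int_0^\delta|P'|^py^\beta\d y\le\frac{M\delta^{p+\beta+1}}p
\le c\int_\delta^\infty|P'|^p\Big(\frac\delta y\Big)^{p+\beta+3}y^\beta e^{-y^2}\d y .
$$
It therefore suffices to estimate the left-hand side of \eqref{eq:herm} over $[\delta,\infty)$. For
$y_0\ge\delta$ and $y>0$,
$$
y_0^\beta\le y^\beta\max\{1,y/y_0\}\le\ve^{-1}y^\beta(1+\sqrt n\,|y-y_0|).
$$
Take \eqref{eq:local} with $0$ in place of $\beta$, multiply it by $y_0^\beta$, use the last
inequality on the right, and integrate over $y_0\ge\delta$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dir}}
For $p\ge2$, use \eqref{eq:phi} and \eqref{eq:main}. Let $p<2$ and $r\le n$, and keep the notation
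of Section \ref{sec:transfer}. Apply Lemma \ref{lem:lag} repeatedly in $u_i$ and in $u_j$, with the
parameters $a_i+lp/2$ and $a_j+lp/2$, $0\le l<r$. By Fubini's theorem,
$$
\big\|u_i^{k/2}u_j^{(r-k)/2}\partial_i^k\partial_j^{r-k}F\big\|_p\le(c\sqrt n)^r\|F\|_p,
\qquad0\le k\le r .
$$
Since $\phi_{i,j}^2\le\min\{x_i,x_j\}$, we also have
$$
s^{n-r/2}\phi_{i,j}^r(x)|\partial_{i,j}^rf(x)|
\le\sum_{k=0}^r\binom rku_i^{k/2}u_j^{(r-k)/2}|\partial_i^k\partial_j^{r-k}F(u)| .
$$
These two inequalities and \eqref{eq:radial} prove the theorem. \qed

\subsection{Proof of Theorem \ref{thm:fail}}
Choose $\theta$ and $\ve>0$, depending only on $p$, with
$$
\tfrac12<\theta-\tfrac{\pi\ve}2<\theta+\tfrac{\pi\ve}2<\min\{1,\tfrac1p\}.
$$
Let $m=\lfloor n/2\rfloor$, $u_0=m/\theta$ and $N=\lceil e^{u_0}\rceil$. Define
$$
P(u)=\Big(\frac u{u_0}\Big)^m\prod_{k=1}^m\Big(1+\frac{\ii\ve(u-u_0)}k\Big).
$$
The product formula for $\sinh$ gives $|P(u)|\le\exp\big(\theta(u-u_0)+\frac{\pi\ve}2|u-u_0|\big)$
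for $u\ge0$. Let $G_1,\ldots,G_N$ be independent with density $e^{-u}$. By the choice of $\theta$
and $\ve$,
$$
N\,\EE\big[|P(G_1)|^2\mathbf 1_{G_1\le u_0}\big]\le c,\qquad
N\,\EE\big[|P(G_1)|^p\mathbf 1_{G_1>u_0}\big]\le c .
$$
Consider $F(u)=\sum_{j=1}^N\pm P(u_j)$. The average of $|F(G)|^p$ over all choices of signs is at most
$$
\Big(\sum_j|P(G_j)|^2\Big)^{p/2}\le\Big(\sum_{G_j\le u_0}|P(G_j)|^2\Big)^{p/2}
+\sum_{G_j>u_0}|P(G_j)|^p .
$$
Hence $\|F\|_p\le c$ for some choice of signs, which we fix.

On $[u_0,u_0+1]$ we have $|P|\ge1$ and
$$
\operatorname{Im}\frac{P'(u)}{P(u)}=\sum_{k=1}^m\frac{\ve/k}{1+\ve^2(u-u_0)^2/k^2}
\ge\frac\ve2\log(m+1).
$$
With probability at least $1-\exp(e^{-1}-1)$, some $G_j$ lies in this interval. Therefore
\begin{equation}\label{eq:big}
\|D_1F\|_p\ge c\sqrt n\,\log n\,\|F\|_p .
\end{equation}

Now let $d>2N$, $\bk=\mathbf 0$ and $A=d+1$. Put $y=(Ax_1,\ldots,Ax_N)$ and $f(x)=F(y)\in\Pi_n^d$.
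The density of $y$ is $\frac{d!}{(d-N)!A^N}\big(1-\sum_jy_j/A\big)_+^{d-N}$. It is at most
$e^{-\sum y_j/2}$ and tends to $e^{-\sum y_j}$ as $d\to\infty$. By \eqref{eq:var},
$$
A^{-1}|\nabla_\triangle f(x)|^2=D_1F(y)^2-A^{-1}\Big|\sum_jy_j\partial_jF(y)\Big|^2 .
$$
By dominated convergence, $\|f\|_{\mathbf 0,p}\to\|F\|_p$ and
$A^{-1/2}\|\nabla_\triangle f\|_{\mathbf 0,p}\to\|D_1F\|_p$. Since $\Lambda^2/A\to n/p$, the theorem
follows from \eqref{eq:big}. \qed

\section{Bernstein inequalities for doubling weights on convex bodies}

\subsection{Main inequality}
Let $\Omega\subset\RR^d$ be a compact convex set with nonempty interior. Let $\CL$ be the set of affine
functions $\ell$ with $0\le\ell\le1$ on $\Omega$. We use an affine invariant form of Dubiner's metric
\cite{Du,DP2}, together with a norm on directions:
$$
\rho(x,y)=\max_{\ell\in\CL}\big|\sqrt{\ell(x)}-\sqrt{\ell(y)}\big|,\qquad
\|\xi\|_{x,n}=\max_{\ell\in\CL}\frac{|\partial_\xi\ell|}{\sqrt{\ell(x)}+n^{-1}} .
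$$
Let $\sB(x,t)=\{y\in\Omega:\rho(x,y)\le t\}$. A nonzero finite Borel measure $\sw$ on $\Omega$ is
doubling with constant $L$ if $\sw(\sB(x,2t))\le L\,\sw(\sB(x,t))$ for all $x\in\Omega$ and $t>0$.
Define
$$
|\nabla_{\Omega,n}^rf(x)|=\max\{|\partial_\xi^rf(x)|:\ \xi\in\RR^d,\ \|\xi\|_{x,n}\le1\}.
$$

\begin{thm}\label{thm:convex}
Let $\sw$ be a doubling measure on $\Omega$ with constant $L$. For $0<p\le\infty$, $r\ge1$ and
$f\in\Pi_n^d$,
$$
\|\nabla_{\Omega,n}^rf\|_{L^p(\sw)}\le c\,n^r\|f\|_{L^p(\sw)},
$$
where $c$ depends only on $d$, $p$, $r$ and $L$.
\end{thm}

On $\triangle^d$, the elements of $\CL$ are $\ell=\sum_{i=1}^{d+1}b_ix_i$ with $0\le b_i\le1$.
So $\rho(x,y)$ lies between the maximum norm and the Euclidean norm of
$(\sqrt{x_i}-\sqrt{y_i})_{i=1}^{d+1}$, and it is equivalent to the distance used in \cite{GX}.
Moreover, $|\partial_{i,j}\ell|\le1$ and $\phi_{i,j}|\partial_{i,j}\ell|\le\sqrt\ell$. Hence
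Theorem \ref{thm:convex} contains \eqref{eq:GXp}, with $\phi_{i,j}+n^{-1}$ in place of
$\phi_{i,j}$ and for all $p>0$.

\subsection{Proof of Theorem \ref{thm:convex}}
All the notions involved are affine invariant. By John's theorem we may assume that $\Omega$ lies
between the Euclidean balls of radii $1$ and $d$ about the origin. Then $\rho$ is equivalent to the
metric of \cite{DP2}, with constants depending only on $d$. Let $\|\cdot\|_\Omega$ be the uniform
norm on $\Omega$. We use Theorems 2.1 and 2.2 of \cite{DP2}, whose constants depend only on $d$:
\begin{itemize}
\item[(a)] If $g\in\Pi_n^d$, then $|g(x)-g(y)|\le c\,n\rho(x,y)\|g\|_\Omega$ for $x,y\in\Omega$.
\item[(b)] For each $x\in\Omega$ there is $P_x\in\Pi_n^d$ with $P_x(x)=1$ and
$0\le P_x(y)\le c\exp\big(-c'\sqrt{n\rho(x,y)}\big)$ for $y\in\Omega$.
\end{itemize}
The case $p=\infty$ is the following lemma. Its proof is a variant of the inscribed ellipse method of
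Sarantopoulos \cite{Sa}.

\begin{lem}\label{lem:unif}
For $g\in\Pi_n^d$ and $x\in\Omega$, we have $|\nabla_{\Omega,n}^rg(x)|\le c\,n^r\|g\|_\Omega$, where
$c$ depends only on $d$ and $r$.
\end{lem}

\begin{proof}
Let $\|\xi\|_{x,n}\le1$ and $b=1/(4d)$. Put $z(t,v)=x+bt\xi+t^2(v-x)$. Suppose that $|t|\le\frac12$
and that $v$ lies in the Euclidean ball of radius $\frac12$ about the origin. If $\ell\in\CL$ maps
$\Omega$ onto $[0,1]$, then $\ell(v)\ge b$, and so
$$
\ell(z(t,v))\ge\tfrac34\ell(x)+bt^2-b|t|\big(\sqrt{\ell(x)}+n^{-1}\big)
\ge-\frac b{2n^2}\ge-\frac{\ell(0)}{n^2}.
$$
The set $\Omega$ is the intersection of the half-spaces $\{\ell\ge0\}$ over these $\ell$. Hence
$z(t,v)\in(1+n^{-2})\Omega$. Chebyshev's growth estimate on rays from the origin shows that
$H(t,v)=g(z(t,v))$ satisfies
$$
|H(t,v)|\le T_n(1+2n^{-2})\|g\|_\Omega\le c\|g\|_\Omega .
$$
Since $H$ has degree at most $2n$ in $t$, Bernstein's inequality in one variable gives
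$|\partial_t^rH(0,v)|\le c\,n^r\|g\|_\Omega$. Now $\partial_t^rH(0,v)$ is a polynomial in $v$ of
degree at most $r/2$. So the same bound, with a larger $c$, holds in the ball of radius $d$. At $v=x$
this polynomial equals $b^r\partial_\xi^rg(x)$.
\end{proof}

Let $p<\infty$. Fix $x\in\Omega$ and $\xi$ with $\|\xi\|_{x,n}\le1$, and put $g=fP_x\in\Pi_{2n}^d$.
Since $\|\xi\|_{x,2n}\le2$, Lemma \ref{lem:unif} gives
$|\partial_\xi^kg(x)|\le c\,n^k\|g\|_\Omega$ and $|\partial_\xi^kP_x(x)|\le c\,n^k$ for
$0\le k\le r$. As $P_x(x)=1$, the Leibniz rule and induction on the order of the derivative yield
$$
|\nabla_{\Omega,n}^rf(x)|\le c\,n^r\|g\|_\Omega .
$$
Let $|g|$ attain its maximum over $\Omega$ at $z$. By (a), $|g|\ge\frac12\|g\|_\Omega$ on
$E=\sB(z,\delta/n)$, where $\delta>0$ depends only on $d$. For $y\in E$, the doubling condition gives
$\sw(\sB(y,1/n))\le c\,\sw(E)$. Together with (b), this shows that
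$$
\|g\|_\Omega^p\le\frac{2^p}{\sw(E)}\int_E|g|^p\,\d\sw
\le c\int_\Omega|f(y)|^p\,\frac{\exp\big(-c'p\sqrt{n\rho(x,y)}\big)}{\sw(\sB(y,1/n))}\,\d\sw(y).
$$
Finally, splitting $\Omega$ into dyadic annuli about $y$, we get
$$
\int_\Omega e^{-c'p\sqrt{n\rho(x,y)}}\,\d\sw(x)
\le\sw(\sB(y,1/n))\Big(1+\sum_{k=0}^\infty L^{k+1}e^{-c'p\,2^{k/2}}\Big)\le c\,\sw(\sB(y,1/n)).
$$
Integrating the resulting bound for $|\nabla_{\Omega,n}^rf(x)|^p$ with respect to $\d\sw(x)$ and
using Fubini's theorem completes the proof. \qed

\end{document}
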